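\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimal linear response for Markov Hilbert--Schmidt operators with arbitrary subdominant spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small perturbations of a stochastic $L^2$ kernel that most increase the mixing rate or the expectation of an observable. Antown, Froyland and Galatolo found them for a mixing kernel, one simple eigenvalue, and perturbations confined to a set where the kernel is bounded away from zero. We remove these restrictions. For any number of subdominant eigenvalues and any Jordan structure, an optimal perturbation exists among all stochastic perturbations, and every optimum is a thresholded finite-rank kernel. The optimum is unique for all kernels of a given Jordan type if and only if the subdominant eigenvalues are geometrically simple. For a positive kernel with a single semisimple subdominant eigenvalue we list all optima in closed form. The optimal response is then governed by the geometric mean of the singular values of the spectral projection.
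\end{abstract}

\noindent[{\bf MSC2020}]: 37H30, 47A55, 49J52, 60J05

\section{Introduction}

The long-term statistics of a random dynamical system are governed by the fixed point and the leading eigenvalues of its transfer operator. Linear response theory describes how these objects move under a given small perturbation. \emph{Optimal} response fixes a budget and asks which perturbation moves them furthest.

For finite Markov chains this question was studied in \cite{ADF}. Antown, Froyland and Galatolo \cite{AFG} treated mixing integral operators with a stochastic kernel $k_0\in L^2$. Their Theorems 5.4 and 5.6 give the unique optimal kernel perturbation for an observable and for an eigenvalue, under a sign condition, among perturbations supported in $\{k_0\ge l\}$ for a fixed $l>0$. Their Theorem 7.7 is the analogue of the second result for perturbations of a noisy map. Later work covers expanding maps \cite{FG}, entropy functionals \cite{SZC}, stochastic differential equations \cite{DFGJN} and data-driven models \cite{FGP}. A linear programme for enhancing mixing in discretised flows appears in \cite{FS}.

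The spectral formulae of \cite{ADF,AFG,FGP} follow one simple eigenvalue. (The hypothesis in \cite{AFG} is geometric simplicity, but the normalisation $\langle e,\hat e\rangle=1$ used there forces algebraic simplicity.) They optimise the spectral gap when that eigenvalue and its conjugate are the only subdominant ones. This fails for many symmetric systems, and for systems that have already been tuned for fast mixing, where eigenvalues tend to collide \cite{GO}. The gap is then not differentiable, and need not be Lipschitz.

For complex matrices, the local behaviour of the spectral abscissa and radius was analysed by Burke and Overton \cite{BO} and by Burke and Eaton \cite{BE}. These functions are subdifferentially regular exactly when the active eigenvalues are geometrically simple. Lemmas \ref{lem:sums} and \ref{lem:sub} and identity \eqref{eq:phisigma} below are real versions of facts from that theory, and we include their proofs. Optimising over triangularising flags is the approach of Noferini and Poloni \cite{NP} to nearest stable matrices. We also use the geometric mean decomposition \cite{Horn,JHL} and the corner entries of Lidskii's perturbation theory \cite{MBO}.

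In this paper we optimise the full mixing rate over \emph{all} stochastic kernels near $k_0$. We assume only that the subdominant spectrum is not $\{0\}$, since otherwise there is nothing to improve. The main results are the following.
\begin{enumerate}
\item The optimal response $\gamma$ always exists, is positive and finite, and is attained. Every optimum is obtained by thresholding a finite-rank kernel built from an operator commuting with the transfer operator (Theorem \ref{thm:main}).
\item If the subdominant eigenvalues are geometrically simple, with Jordan blocks allowed, the optimum is unique and is found by a finite-dimensional convex programme (Theorem \ref{thm:simple}). For \emph{every} other Jordan type, uniqueness fails for some positive kernel (Theorem \ref{thm:nonunique}).
\item In the semisimple case a max--min formula gives all optima (Theorem \ref{thm:flags}). For a positive kernel with a single subdominant eigenvalue $\lambda$, semisimple of multiplicity $m$, we obtain
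\[
\gamma=\frac{(s_1\cdots s_m)^{1/m}}{|\lambda|\sqrt m},
\]
where the $s_i$ are the nonzero singular values of the spectral projection on the zero-average functions (Theorem \ref{thm:closed}).
\end{enumerate}
For observables we remove the cutoff $l$, the sign condition and the mixing assumption (Theorem \ref{thm:obs}). Our results have two limits. When an eigenvalue is both defective and geometrically multiple, our formula for $\gamma$ contains a limiting operation. For map perturbations we treat only the semisimple case.

The paper is arranged as follows. Section \ref{sec:feas} identifies the feasible perturbations, and Section \ref{sec:eig} reduces the spectral problem to matrices. Section \ref{sec:opt} treats the two optimisation problems in general. Section \ref{sec:expl} gives explicit formulae and settles uniqueness, and Section \ref{sec:app} contains examples. The longer proofs are in the appendices.

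\section{The feasible set of perturbations}\label{sec:feas}

We write $\|\cdot\|$ for $L^2$ norms, $|\cdot|$ for the Frobenius norm of a matrix, and $L_kf(x)=\int_0^1k(x,y)f(y)\,dy$. With all functions real, set
\begin{gather*}
V=\Big\{f\in L^2([0,1]):\int f=0\Big\},\\
V_{\ker}=\Big\{h\in L^2([0,1]^2):\int h(x,y)\,dx=0\text{ for a.e. }y\Big\}.
\end{gather*}
The stochastic kernels form the convex set $\cK=\{k\in\one+V_{\ker}:k\ge0\}$. For $k\in\bR\one+V_{\ker}$ the compact operator $A_k:=L_k|_V$ maps $V$ to itself, and $A_\one=0$. Let $r(k)$ be its spectral radius.

Fix $k_0\in\cK$, with corresponding $L_0$, $A_0$ and $r_0$. Define
\[
\cT=\{h\in V_{\ker}:h\ge0\text{ a.e. on }\{k_0=0\}\},\qquad\cT_1=\{h\in\cT:\|h\|\le1\}.
\]
Let $\Pi$ be the nearest-point projection onto the closed convex cone $\cT$.

\begin{lemma}\label{lem:cone}
(i) We have $\cK-k_0\subset\cT$. For each $h\in\cT$ there are $k_t\in\cK$ with $k_t=k_0+th+o(t)$ as $t\downarrow0$.

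(ii) For $g\in L^2([0,1]^2)$,
\begin{equation}\label{eq:Pi}
\Pi g(x,y)=\begin{cases}g(x,y)-\tau(y)&k_0(x,y)>0,\\(g(x,y)-\tau(y))^+&k_0(x,y)=0,\end{cases}
\end{equation}
where $\tau(y)$ is the unique number for which the right side has zero integral in $x$.
\end{lemma}

\begin{proof}
(i) The inclusion is clear. Put $h_t^-=\min(h^-,k_0/t)$ and $\theta_t(y)=\int h_t^-dx\big/\int h^+dx\in[0,1]$, with $0/0=1$. Then $k_t=k_0+t(\theta_th^+-h_t^-)$ is stochastic. Since $h^-=0$ where $k_0=0$, we have $h_t^-\uparrow h^-$ and $\theta_t\uparrow1$. Dominated convergence gives the claim.

(ii) For a.e.\ $y$ the set $F^y=\{x:k_0(x,y)>0\}$ has positive measure. The integral in question is therefore a continuous, strictly decreasing function of $\tau$ onto $\bR$, and its zero $\tau(y)$ is measurable in $y$. Call the right side $p$. Then $g-p=\tau-(g-\tau)^-\one_{\{k_0=0\}}$, so
\[
\int(g-p)p\,dx=0,\qquad\int(g-p)h\,dx\le0\quad(h\in\cT).
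\]
The first relation gives $\|p\|\le\|g\|$, so $p\in\cT$. Together they characterise $p$ as $\Pi g$.
\end{proof}

In particular
\begin{equation}\label{eq:lin}
\max_{h\in\cT_1}\langle g,h\rangle=\|\Pi g\|,
\end{equation}
and if $\Pi g\ne0$ the only maximiser is $\Pi g/\|\Pi g\|$.

\begin{definition}
A functional $\mathcal J$ has \emph{optimal response} $\beta$ at $k_0$ if
\[
\sup\{\mathcal J(k):k\in\cK,\ \|k-k_0\|\le\delta\}=\mathcal J(k_0)+\beta\delta+o(\delta)\qquad(\delta\downarrow0).
\]
A kernel $\dot k$ with $\|\dot k\|\le1$ is an \emph{optimal perturbation} if there are $k_\delta\in\cK$ with $k_\delta=k_0+\delta\dot k+o(\delta)$ and $\mathcal J(k_\delta)=\mathcal J(k_0)+\beta\delta+o(\delta)$.
\end{definition}

The remainder in $k_\delta$ has to be chosen with care. Near a Jordan block, a change of size $o(\delta)$ in the kernel can move the eigenvalues by much more than $\delta$.

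\section{Response of the dominant eigenvalues}\label{sec:eig}

\subsection{Reduction to matrices}

Assume $r_0>0$; the non-mixing case $r_0=1$ is allowed. Let $\Sigma$ be the finite set of eigenvalues of $A_0$ of modulus $r_0$, which we call \emph{subdominant}. For $\lambda\in\Sigma$, let $P_\lambda$ be the Riesz projection in the complexification of $V$, with range $E_\lambda$ of dimension $m_\lambda$. The sum $P=\sum P_\lambda$ is real. Put $E=PV$, $m=\dim E$ and $M_0=A_0|_E$.

Let $\fg_\bC$ be the algebra of operators $Z=\bigoplus Z_\lambda$ on $\bigoplus E_\lambda$, and let $\fg$ consist of its real elements. Thus $\fg$ is a product of matrix algebras: a real one for each real $\lambda$ and a complex one for each conjugate pair. The form $\tr(YZ)$ is real and nondegenerate on $\fg$. Define the nilpotent $N\in\fg$ and the linear map $D:V_{\ker}\to\fg$ by
\[
N_\lambda=\log(\lambda^{-1}M_0|_{E_\lambda}),\qquad(Dh)_\lambda=M_0^{-1}P_\lambda A_h|_{E_\lambda}.
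\]
Note that $D(\one-k_0)=-I$. The map $D$ is onto, since every finite-rank operator on $V$ is some $A_h$. Bounded kernels are dense in $V_{\ker}$, so $D$ has a linear right inverse $J:\fg\to V_{\ker}\cap L^\infty$.

We write $\alpha(Z)$ for the largest real part of an eigenvalue of $Z$.

\begin{lemma}\label{lem:red}
Near $k_0$ in $\one+V_{\ker}$ there is a smooth map $\Lambda$ into $\fg$ such that $\Lambda(k_0)=N$, $\Lambda'(k_0)=D$ and $\log r(k)=\log r_0+\alpha(\Lambda(k))$.
\end{lemma}

\begin{proof}
The Riesz projection $P_\lambda(k)$ of $A_k$ for a small circle around $\lambda$ depends analytically on $k$ \cite{Kato}. On its range, $A_k$ is similar to
\[
M_\lambda(k)=\big(P_\lambda P_\lambda(k)|_{E_\lambda}\big)^{-1}P_\lambda A_kP_\lambda(k)|_{E_\lambda}.
\]
Since $P_\lambda\dot P_\lambda P_\lambda=0$, the derivative of $M_\lambda$ at $k_0$ in direction $h$ is $P_\lambda A_h|_{E_\lambda}$. The rest of the spectrum stays in a smaller disc. Hence $\Lambda^0(k)=\bigoplus\log(M_\lambda(k)/\lambda)$ has all the stated properties, except that its derivative $D^0$ may differ from $D$.

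The series for the logarithm shows that $\tr(YD^0h)=\tr(YDh)$ whenever $Y\in\fg$ commutes with $N$. These $Y$ form the annihilator of $[\fg,N]$. So $Dh-D^0h=[X(h),N]$ for a bounded linear $X:V_{\ker}\to\fg$. Take $\Lambda(k)=e^{X(k-k_0)}\Lambda^0(k)e^{-X(k-k_0)}$.
\end{proof}

The best first-order change of the spectrum in a direction $Z\in\fg$ is
\[
\phi(Z)=\liminf_{t\downarrow0,\ \fg\ni Z'\to Z}\frac{\alpha(N+tZ')}t.
\]
This function is lower semicontinuous and positively homogeneous. Taking traces, and conjugating by $e^{tX}$, we get
\begin{equation}\label{eq:phi}
\phi(Z)\ge\frac{\Re\tr Z_\lambda}{m_\lambda},\qquad\phi(Z+[X,N]+sI)=\phi(Z)+s\quad(X\in\fg,\ s\in\bR).
\end{equation}

\begin{lemma}\label{lem:sums}
Suppose $\phi(Z)<\infty$.

(i) There are $Z_t\to Z$, defined for all small $t>0$, with $\alpha(N+tZ_t)/t\to\phi(Z)$.

(ii) Put $b_{\lambda,j}=\tr(N_\lambda^jZ_\lambda)$. Then
\begin{equation}\label{eq:b}
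b_{\lambda,1}\in(-\infty,0],\qquad b_{\lambda,j}=0\quad(j\ge2).
\end{equation}
The eigenvalues $\mu_i$ of $(N+tZ_t)_\lambda$ satisfy $\Re\mu_i=O(t)$ and $\sum(\Im\mu_i)^2=-2tb_{\lambda,1}+o(t)$.
\end{lemma}

\begin{proof}
(i) The set $\{(t,Z',s):t>0,\ \alpha(N+tZ')=ts\}$ is semialgebraic and has $(0,Z,\phi(Z))$ in its closure. By the curve selection lemma \cite[Theorem 2.5.5]{BCR}, a continuous curve in the set tends to this point. Its first coordinate takes all small positive values.

(ii) We have $\sum\mu_i^j=jt\,b_{\lambda,j-1}+o(t)$ for $j\ge1$. The case $j=1$, with $\Re\mu_i\le O(t)$, gives $\Re\mu_i=O(t)$. The real part of the case $j=2$ then gives $\Im\mu_i=O(\sqrt t)$. Hence $\sum\mu_i^2=-\sum(\Im\mu_i)^2+o(t)$, and $\sum\mu_i^j=o(t)$ for $j\ge3$.
\end{proof}

\subsection{Realising matrix perturbations by stochastic kernels}

The next lemma is what allows arbitrary Jordan structure. We first hit the required matrix exactly. We then restore positivity by mixing with the uniform kernel, which only rescales the spectrum on $V$.

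\begin{lemma}\label{lem:lift}
If $h\in\cT$ and $Z_t\to Dh$, then there are $k_t\in\cK$ with $k_t=k_0+th+o(t)$ and
\[
\log r(k_t)=\log r_0+\alpha(N+tZ_t)+o(t).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:cone} gives $k_t'\in\cK$ with $k_t'=k_0+th+o(t)$, so that $\Lambda(k_t')=N+tZ_t+o(t)$. The $X$-derivative of $\Lambda(k+JX)$ at $(k_0,0)$ is the identity. By the implicit function theorem there are $X_t=o(t)$ with $\Lambda(k_t'+JX_t)=N+tZ_t$. Put $\epsilon_t=\|JX_t\|_\infty=o(t)$ and
\[
k_t=\frac{k_t'+JX_t+\epsilon_t\one}{1+\epsilon_t}\in\cK.
\]
Since $A_\one=0$, we have $r(k_t)=r(k_t'+JX_t)/(1+\epsilon_t)$.
\end{proof}

Choose a basis $e_1,\dots,e_m$ of $E$, and let $\hat e_i\in V$ satisfy $Pf=\sum\langle f,\hat e_i\rangle e_i$. For $Y\in\fg_\bC$ define the finite-rank kernel
\[
\cE_Y(x,y)=\Re\sum_{i,j}(YM_0^{-1})_{ji}\,\hat e_i(x)e_j(y).
\]
Then $\langle\cE_Y,h\rangle=\Re\tr(YDh)$ for $h\in V_{\ker}$. We call $Y$ a \emph{weight} if it commutes with $M_0$ (equivalently, with $N$) and its eigenvalues are nonnegative with sum one.

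\begin{lemma}\label{lem:coer}
There is $C$ such that $\tr Y+C^{-1}|Y|\le C\|\Pi(-\cE_Y)\|$ for all $Y\in\fg$.
\end{lemma}

\begin{proof}
For $X$ in a small ball of $\fg$ we have $\one+JX\in\cK$. Thus $h=\one+JX-k_0\in\cT$ and $Dh=X-I$. By \eqref{eq:lin}, $\tr Y-\tr(YX)\le\|h\|\,\|\Pi(-\cE_Y)\|$. Maximise the left side over the ball.
\end{proof}

\section{Optimal response for observables and for the mixing rate}\label{sec:opt}

\subsection{The expectation of an observable}

\begin{problem}\label{pA}
Given $c\in L^2$, find the optimal response and the optimal perturbations for $\mathcal J(k)=\int cf_k$, where $f_k$ is the invariant density of $L_k$.
\end{problem}

\begin{theorem}\label{thm:obs}
Suppose $L_0$ has exactly one invariant density $f_0$ in $L^2$. Let $w\in V$ solve $w-L_0^*w=c-\int cf_0$. The optimal response in Problem \ref{pA} is $\beta=\|\Pi(w\otimes f_0)\|$, where $(w\otimes f_0)(x,y)=w(x)f_0(y)$. If $\beta>0$, the unique optimal perturbation is $\Pi(w\otimes f_0)/\beta$.

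Moreover, $\beta=0$ if and only if $w=\operatorname{ess\,sup}w$ a.e.\ on $\{f_0>0\}$. When $f_0>0$ a.e., this happens only for constant $c$.
\end{theorem}

\begin{proof}
A Markov operator that fixes $f$ also fixes $f^+$ and $f^-$, so $I-A_0$ is invertible on $V$. For $k\in\cK$ near $k_0$, the unique invariant density in $L^2$ is therefore $f_k=f_0+(I-A_k)^{-1}L_{k-k_0}f_0$. Since $w=(I-A_0^*)^{-1}(c-\int c)$,
\[
\mathcal J(k)=\mathcal J(k_0)+\langle w\otimes f_0,k-k_0\rangle+O(\|k-k_0\|^2).
\]
The first two claims follow from Lemma \ref{lem:cone}(i) and \eqref{eq:lin}.

Let $B=\{w<\operatorname{ess\,sup}w\}$. By \eqref{eq:Pi}, $\beta=0$ exactly when $\int_Bk_0(x,y)\,dx=0$ for a.e.\ $y$ with $f_0(y)>0$. By invariance this means $\int_Bf_0=0$. Finally, $w$ is constant exactly when $c$ is.
\end{proof}

\subsection{The rate of mixing}

\begin{problem}\label{pB}
Find the optimal response $\gamma$ and the optimal perturbations for $\mathcal J(k)=-\log r(k)$.
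\end{problem}

Let $Q$ range over the inner products on $E$ whose Hermitian extensions make the spaces $E_\lambda$ mutually orthogonal. Let $\mathcal D_Q$ be the set of $Y\in\fg$ that have trace one and are self-adjoint and positive semidefinite for $Q$.

\begin{theorem}\label{thm:main}
Let $k_0\in L^2([0,1]^2)$ be any stochastic kernel with $r_0>0$.
\begin{enumerate}
\item[(a)] The optimal response $\gamma$ in Problem \ref{pB} exists, and $\|\one-k_0\|^{-1}\le\gamma<\infty$. Optimal perturbations exist. They are exactly the minimisers of $\phi(Dh)$ over $h\in\cT_1$, and the minimum is $-\gamma$.
\item[(b)] For each optimal perturbation $\dot k$ there is a real weight $Y$ such that
\begin{equation}\label{eq:opt}
\dot k=\frac{\Pi(-\cE_Y)}{\gamma},\qquad\gamma=\|\Pi(-\cE_Y)\|.
\end{equation}
\item[(c)] We have
\[
\gamma=\lim_{s\to\infty}\ \sup_Q\ \min_{Y\in\mathcal D_Q}\big(\|\Pi(-\cE_Y)\|-s\tr(YN)\big).
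\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

If $\Sigma$ consists of one algebraically simple eigenvalue, or one such conjugate pair, the only real weight is $I/m$. Then \eqref{eq:opt} is the formula of \cite[Theorem 5.6]{AFG}, with the projection onto kernels supported in $\{k_0\ge l\}$ replaced by \eqref{eq:Pi}.

\section{Explicit formulae and uniqueness}\label{sec:expl}

The following lemma identifies the weight in \eqref{eq:opt} in two wide classes.

\begin{lemma}\label{lem:dual}
Let $\cY$ be a nonempty convex polyhedron of weights, and let $\sigma_\cY(Z)=\sup_{Y\in\cY}\Re\tr(YZ)$. Then $\|\Pi(-\cE_Y)\|$ attains a positive minimum $\gamma_\cY$ at some $Y_*\in\cY$. The minimum of $\sigma_\cY(Dh)$ on $\cT_1$ is $-\gamma_\cY$, and it is attained only at $\Pi(-\cE_{Y_*})/\gamma_\cY$.
\end{lemma}

\begin{proof}
The real parts of the elements of $\cY$ form a closed polyhedron in $\fg$ on which the trace is one. So Lemma \ref{lem:coer} gives the first claim. As $\cT_1$ is convex and weakly compact, the minimax theorem \cite{Sion} and \eqref{eq:lin} give $\min_h\sup_Y\langle\cE_Y,h\rangle=-\gamma_\cY$. A minimiser satisfies $\langle-\cE_{Y_*},h\rangle\ge\gamma_\cY$, which determines it by \eqref{eq:lin}.
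\end{proof}

\subsection{Geometrically simple eigenvalues}

If each $N_\lambda$ is a single Jordan block, every weight has the form $Y_\lambda=\sum_{j<m_\lambda}\theta_{\lambda,j}N_\lambda^j$, with $\theta_{\lambda,0}\ge0$ and $\sum m_\lambda\theta_{\lambda,0}=1$. Let $\cY_0$ be the polyhedron of real weights with $\Re\theta_{\lambda,1}\ge0$ whenever $m_\lambda\ge2$.

\begin{theorem}\label{thm:simple}
If all subdominant eigenvalues are geometrically simple, then
\[
\gamma=\min_{Y\in\cY_0}\|\Pi(-\cE_Y)\|.
\]
The optimal perturbation is unique, and it is given by \eqref{eq:opt} for any minimising $Y$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}(a) and Lemma \ref{lem:dual}, it suffices to show that
\begin{equation}\label{eq:phisigma}
\phi=\sigma_{\cY_0}\quad\text{on }\fg.
\end{equation}
Maximising $\sum\theta_{\lambda,j}b_{\lambda,j}$ shows that $\sigma_{\cY_0}(Z)=\max_\lambda\Re b_{\lambda,0}/m_\lambda$ if \eqref{eq:b} holds for all $\lambda$, and that it is $+\infty$ otherwise. Thus $\phi\ge\sigma_{\cY_0}$ by \eqref{eq:phi} and Lemma \ref{lem:sums}.

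Conversely, assume \eqref{eq:b} for all $\lambda$. Take $m_\lambda$ copies of $tb_{\lambda,0}/m_\lambda$, and if $m_\lambda\ge2$ add $\pm i\sqrt{-tb_{\lambda,1}}$ to two of them. The power sums of these numbers are $jt\,b_{\lambda,j-1}+o(t)$, like those of the eigenvalues of $N_\lambda+tZ_\lambda$.

The matrices $I,N_\lambda,\dots,N_\lambda^{m_\lambda-1}$ are linearly independent. So $X\mapsto(\tr X^j)_{j=1}^{m_\lambda}$ is a submersion at $N_\lambda$, over $\bR$ if $\lambda$ is real and over $\bC$ otherwise. A correction of size $o(t)$ therefore gives $N_\lambda+tZ_\lambda$ exactly the chosen eigenvalues. Making conjugate corrections for conjugate $\lambda$ proves $\phi\le\sigma_{\cY_0}$.
\end{proof}

The hypothesis of Theorem \ref{thm:simple} is the exact condition for uniqueness in terms of Jordan type.

\begin{theorem}\label{thm:nonunique}
Let $M$ be a real matrix whose eigenvalues have modulus one, and suppose one of them is not geometrically simple. Then there is a stochastic step kernel $k_0\ge1/2$, with $M_0/r_0$ similar to $M$, that has at least two optimal perturbations.
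\end{theorem}

\begin{proof}
See Appendix \ref{app:nonunique}.
\end{proof}

\subsection{Semisimple eigenvalues}

Now let $N=0$, so that $\phi=\alpha$. Write $\cF$ for a choice of a complete complex flag in each $E_\lambda$, and $\cY_\cF$ for the polyhedron of weights preserving these flags.

\begin{theorem}\label{thm:flags}
If all subdominant eigenvalues are semisimple, then
\[
\gamma=\max_\cF\ \min_{Y\in\cY_\cF}\|\Pi(-\cE_Y)\|.
\]
The optimal perturbations are exactly the kernels \eqref{eq:opt} in which $Y$ is a minimiser for a maximising $\cF$.
\end{theorem}

\begin{proof}
In a basis adapted to $\cF$, the blocks of $Y\in\cY_\cF$ are upper triangular with arbitrary entries above the diagonal. The diagonal of $Y$ is an arbitrary probability vector. Hence $\sigma_{\cY_\cF}(Z)$ equals $\alpha(Z)$ if $Z$ preserves $\cF$, and is $+\infty$ otherwise. Every $Z$ preserves some $\cF$, so $\alpha=\min_\cF\sigma_{\cY_\cF}$. Apply Theorem \ref{thm:main}(a) and Lemma \ref{lem:dual}.
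\end{proof}

For positive kernels the max--min problem can often be solved. Take singular value decompositions
\[
P_\lambda f=\sum_{i=1}^{m_\lambda}s_{\lambda,i}\langle f,v_{\lambda,i}\rangle u_{\lambda,i},
\]
real for real $\lambda$ and conjugate for conjugate $\lambda$. Put $S_\lambda=\operatorname{diag}(s_{\lambda,i})$ and $g_\lambda=(\det S_\lambda)^{1/m_\lambda}$.

\begin{theorem}\label{thm:closed}
Suppose that $k_0>0$ a.e., and that the subdominant eigenvalues are semisimple with mutually orthogonal eigenspaces. (Orthogonality is automatic if $\Sigma$ is a single point.) Then
\begin{equation}\label{eq:gm}
\gamma=\frac1{r_0}\Big(\sum_{\lambda\in\Sigma}\frac{m_\lambda}{g_\lambda^2}\Big)^{-1/2}.
\end{equation}
The optimal perturbations are exactly the kernels
\begin{equation}\label{eq:gmk}
\dot k(x,y)=-\gamma\sum_{\lambda\in\Sigma}\frac\lambda{g_\lambda}\sum_{i,j}(O_\lambda)_{ij}\,v_{\lambda,i}(x)\overline{u_{\lambda,j}(y)},
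\end{equation}
where $O_\lambda$ is unitary, $O_{\bar\lambda}=\overline{O_\lambda}$, and $g_\lambda$ is the only eigenvalue of $S_\lambda O_\lambda$. The optimum is unique if and only if every $S_\lambda$ is a scalar matrix.
\end{theorem}

\begin{proof}
Here $\cT=V_{\ker}$. The functions $v_{\lambda,i}(x)\overline{u_{\lambda,j}(y)}$ are orthonormal. If $X_\lambda$ is the matrix of Fourier coefficients of $h$ along them, then $(Dh)_\lambda=\lambda^{-1}S_\lambda X_\lambda$ in the basis $(u_{\lambda,i})$.

Let $\|h\|\le1$ and $\alpha(Dh)=-\beta<0$. Every eigenvalue of $Dh$ has modulus at least $\beta$. The arithmetic--geometric mean inequality for singular values gives
\[
\beta r_0\le|\det(S_\lambda X_\lambda)|^{1/m_\lambda}\le g_\lambda|X_\lambda|/\sqrt{m_\lambda}.
\]
Since $\sum|X_\lambda|^2\le1$, the number $\beta$ is at most the right side of \eqref{eq:gm}. Equality holds exactly when $h$ has norm one and equals its Fourier expansion, each $X_\lambda$ is a multiple of a unitary matrix, and all eigenvalues of $Dh$ equal $-\beta$. These conditions are \eqref{eq:gmk}.

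Suitable $O_\lambda$ exist by the geometric mean decomposition, whose proof we recall. Let $S$ be a real $n\times n$ matrix with $|\det S|=g^n>0$. By the intermediate value theorem there is a unit vector $z$ with $|Sz|=g$. Completing $Sz/g$ and $z$ to orthonormal bases puts $S$ in the form $\left(\begin{smallmatrix}g&*\\0&S'\end{smallmatrix}\right)$, with $|\det S'|=g^{n-1}$. By induction $S=Q_1RQ_2^\top$, with $Q_1,Q_2$ orthogonal and $R$ triangular with constant diagonal $g$. Take $O=Q_2Q_1^\top$.

If $S_\lambda$ is scalar, then $O_\lambda$ is unitary and unipotent, so $O_\lambda=I$. Conversely, conjugation by a diagonal sign matrix preserves the conditions on $O_\lambda$. A unique $O_\lambda$ is therefore diagonal, which forces every $s_{\lambda,i}$ to equal $g_\lambda$.
\end{proof}

\subsection{Map perturbations}

In the semisimple case, Lemma \ref{lem:red} shows that $\log r(k_\delta)$ has right derivative $\alpha(D\dot k)$ along \emph{every} family $k_\delta=k_0+\delta\dot k+o(\delta)$ in $\cK$. We may therefore restrict the class of perturbations.

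\begin{corollary}
Let the subdominant eigenvalues be semisimple, and let $\Gamma$ be a bounded linear map from a real Hilbert space into $V_{\ker}$. Then
\[
\max_{\|v\|\le1}\big(-\alpha(D\Gamma v)\big)=\max_\cF\min_{Y\in\cY_\cF}\|\Gamma^*\cE_Y\|.
\]
If this value is positive, the maximisers are the vectors $-\Gamma^*\cE_Y/\|\Gamma^*\cE_Y\|$ in which $Y$ is a minimiser for a maximising $\cF$.
\end{corollary}

\begin{proof}
Repeat the proofs of Lemma \ref{lem:dual} and Theorem \ref{thm:flags}, with the unit ball in place of $\cT_1$. The inner minimum is attained because a linear image of a polyhedron is closed.
\end{proof}

For a map with additive Lipschitz noise, \cite[Proposition 6.2]{AFG} shows that $T_\delta=T_0+\delta\dot T+o(\delta)$ in $L^2$ gives $k_\delta=k_0+\delta\Gamma\dot T+o(\delta)$. Here $\Gamma\dot T(x,y)=-\mathcal P(x,y)\dot T(y)$ for a bounded kernel $\mathcal P$. Thus $\Gamma^*\cE_Y(y)=-\int\mathcal P(x,y)\cE_Y(x,y)\,dx$ on the set where $\dot T$ may be nonzero. The corollary then extends \cite[Theorem 7.7]{AFG} to any semisimple subdominant spectrum.

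\section{Applications}\label{sec:app}

\subsection{Random walks on the circle}

Let $k_0(x,y)=\rho(x-y)$ for a positive, nonconstant density $\rho\in L^2(\bR/\mathbb Z)$. If $\rho$ is even, every eigenvalue of $A_0$ is multiple, and no rank-one perturbation can enlarge the gap. For any such density, even or not, $A_0$ is normal, so $S_\lambda=I$. Theorem \ref{thm:closed} gives $\gamma=1/(r_0\sqrt m)$, with the unique optimum
\[
\dot k(x,y)=-\gamma\sum_{n\ne0,\ |\hat\rho(n)|=r_0}\hat\rho(n)e^{2\pi in(x-y)}.
\]

\subsection{Two identical subsystems}

Consider a positive stochastic kernel with invariant density $f_0$ and a single subdominant eigenvalue $\lambda$, algebraically simple, with $0<|\lambda|<1$ and projection $\langle\cdot,\hat e\rangle e$. Run two independent copies. The state space $[0,1]^2$ is isomorphic to $[0,1]$ as a measure space, so our results apply.

For the product, $\lambda$ is a double semisimple eigenvalue. Its eigenvectors are $e\otimes f_0$ and $f_0\otimes e$, with dual vectors $\hat e\otimes\one$ and $\one\otimes\hat e$. Their Gram matrices give
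\[
s_\pm^2=\|\hat e\|^2\big(\|e\|^2\|f_0\|^2\pm\langle e,f_0\rangle^2\big),\qquad\gamma=\frac{\sqrt{s_+s_-}}{\sqrt2\,|\lambda|}.
\]
In \eqref{eq:gmk}, $O$ must be a rotation through an angle $\pm\theta$ with $\cos\theta=2\sqrt{s_+s_-}/(s_++s_-)$. So whenever $\langle e,f_0\rangle\ne0$ there are exactly two optimal perturbations. Swapping the subsystems exchanges them, and no optimum treats the two copies alike.

A concrete case is the kernel $1+\chi(x)(a+\lambda\chi(y))$, where $\chi=\pm1$ on the two halves of $[0,1]$, $a\lambda\ne0$ and $|a|+|\lambda|<1$. Here $e=\hat e=\chi$ and $\langle e,f_0\rangle=a/(1-\lambda)$.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\paragraph{Part (a).}
Define $\gamma=-\inf_{\cT_1}\phi\circ D$. The map $D$ has finite rank, $\phi$ is lower semicontinuous and $\cT_1$ is weakly compact, so the infimum is attained. It is finite by \eqref{eq:phi}. Since $\phi(D(\one-k_0))\le-1$, we have $\gamma\ge\|\one-k_0\|^{-1}$. By homogeneity, minimisers have norm one, and
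\begin{equation}\label{eq:hom}
\phi(Dg)\ge-\gamma\|g\|\qquad(g\in\cT).
\end{equation}

Let $k_n\in\cK$ with $\|k_n-k_0\|\le\delta_n\to0$. Along a subsequence, $(k_n-k_0)/\delta_n$ converges weakly to some $h\in\cT_1$, and $\Lambda(k_n)=N+\delta_n(Dh+o(1))$. Hence
\[
\liminf_n\frac{\log r(k_n)-\log r_0}{\delta_n}\ge\phi(Dh)\ge-\gamma.
\]
Conversely, let $h$ be a minimiser. Lemmas \ref{lem:sums}(i) and \ref{lem:lift} give $k_t\in\cK$ with $k_t=k_0+th+o(t)$ and $\log r(k_t)=\log r_0-\gamma t+o(t)$. For each $\eta\in(0,1)$ and small $\delta$, the kernel $k_{(1-\eta)\delta}$ lies within $\delta$ of $k_0$. So $\gamma$ is the optimal response and $h$ is optimal. Finally, any optimal $\dot k$ lies in $\cT_1$ and satisfies $\phi(D\dot k)\le-\gamma$, so it is a minimiser.

\paragraph{Part (b).}
We need the following lemma.

\begin{lemma}\label{lem:sub}
Suppose $B,Y\in\fg$ and $\alpha(B+X)\ge\alpha(B)+\tr(YX)-o(|X|)$ as $X\to0$ in $\fg$. Then $Y$ commutes with $B$, and its eigenvalues are nonnegative with sum one.
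\end{lemma}

\begin{proof}
Testing on $e^{sX}Be^{-sX}$ gives $\tr(Y[X,B])=0$ for all $X\in\fg$, so $[B,Y]=0$.

Put $B$ in Schur form in each factor of $\fg$. The diagonal blocks have size $n_i=1$, except for real blocks of size $n_i=2$ with non-real eigenvalues. Let $X\in\fg$ have the same block triangular shape, with diagonal blocks $X_i$. Non-real eigenvalues stay non-real under small perturbations, so for small $s>0$
\[
\alpha(B+sX)\le\alpha(B)+s\max_i\Re\tr X_i/n_i.
\]
Thus $\tr(YX)\le\max_i\Re\tr X_i/n_i$. Applying this to $\pm X$ with all $\Re\tr X_i=0$ shows that $Y$ is block triangular with real scalar diagonal blocks. Taking the $X_i$ to be arbitrary real scalars shows that the diagonal entries of $Y$ are nonnegative with sum one.
\end{proof}

Let $h$ be optimal, and take $Z_t\to Dh$ as in Lemma \ref{lem:sums}(i). Put $\epsilon_t=t+|Z_t-Dh|$. Let $(g_t,B_t)$ minimise
\[
\frac{\alpha(N+tB)}t+\frac\gamma2\|g\|^2+\frac12\|g-h\|^2+\frac{|B-Dg|^2}{2\epsilon_t}
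\]
over $g\in\cT$ and $B\in\fg$ with $|B-Dh|\le1$. A minimiser exists by coercivity and weak lower semicontinuity.

Testing at $(h,Z_t)$ bounds the minimum by $-\gamma/2+o(1)$. The first term is at least $\tr B/m$, so $g_t$ is bounded and $B_t-Dg_t\to0$. If $g_t\rightharpoonup g$ along a sequence, then $B_t\to Dg$. By \eqref{eq:hom}, the sum of the first two terms then has lower limit at least $-\gamma\|g\|+\frac\gamma2\|g\|^2\ge-\gamma/2$. Therefore $g_t\to h$ in norm and $B_t\to Dh$. In particular, the constraint on $B$ is inactive for small $t$.

Define $Y_t\in\fg$ by $\tr(Y_tX)=\langle Dg_t-B_t,X\rangle/\epsilon_t$ for $X\in\fg$, using the Frobenius inner product. Minimality in $B$ is the hypothesis of Lemma \ref{lem:sub} at the point $N+tB_t$. So $Y_t$ commutes with $N+tB_t$ and has nonnegative eigenvalues with sum one. Minimality in $g$ says that
\[
\gamma g_t=\Pi\big(-\cE_{Y_t}-(g_t-h)\big).
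\]
As $\Pi$ is $1$-Lipschitz, $\Pi(-\cE_{Y_t})\to\gamma h$. By Lemma \ref{lem:coer}, the $Y_t$ are bounded. Any limit point $Y$ is a real weight with $\Pi(-\cE_Y)=\gamma h$, and $\|h\|=1$.

\paragraph{Part (c).}
Put $a(\delta)=\min_{h\in\cT_1}\alpha(N+\delta Dh)$. We first show that $a(\delta)/\delta\to-\gamma$. The lower bound follows by weak compactness, as in (a).

For the upper bound take $h$ and $Z_t$ as in (b). Let $q_t=J(Z_t-Dh)$ and $\eta_t=\|q_t\|_\infty\to0$. Then $h_t=h+q_t+\eta_t(\one-k_0)$ lies in $\cT$, tends to $h$, and satisfies $Dh_t=Z_t-\eta_tI$. Hence $\alpha(N+tDh_t)=-\gamma t+o(t)$. Now use $t=(1-\eta)\delta$ as in (a).

For $Z\in\fg$, the number $\max_{Y\in\mathcal D_Q}\tr(YZ)$ is the top eigenvalue of the $Q$-self-adjoint part of $Z$. By Lyapunov's theorem, applied in each factor, its infimum over $Q$ is $\alpha(Z)$. For fixed $Q$, exchange the minimum over $h$ with the maximum over $Y$ and use \eqref{eq:lin}. This gives
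\[
a(\delta)=\inf_Q\max_{Y\in\mathcal D_Q}\big(\tr(YN)-\delta\|\Pi(-\cE_Y)\|\big).
\]
Divide by $-\delta$ and put $s=1/\delta$. \qed

\section{Proof of Theorem \ref{thm:nonunique}}\label{app:nonunique}

\paragraph{Step 1: realising a norm.}
Index the complex spectral blocks of $M$ by their eigenvalues $\zeta$, and write them as $M_\zeta=\zeta e^{N_\zeta}$ with $N_\zeta$ nilpotent in Jordan form. All choices below are real for real $\zeta$ and conjugate for conjugate $\zeta$.

Let $G_\zeta,H_\zeta$ be positive definite. After multiplying all $H_\zeta$ by a large common constant, the matrices $\left(\begin{smallmatrix}G_\zeta&I\\I&H_\zeta\end{smallmatrix}\right)$ are positive definite. Choose zero-average step functions $(e_{\zeta,i},\hat e_{\zeta,i})_i$ with these Gram matrices, in mutually orthogonal subspaces for different $\zeta$. For small $r_0>0$,
\[
k_0(x,y)=1+r_0\sum_\zeta\sum_{i,j}(M_\zeta)_{ij}\,e_{\zeta,i}(x)\overline{\hat e_{\zeta,j}(y)}
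\]
is stochastic, is at least $1/2$, and has $M_0$ similar to $r_0M$.

Expand $h$ in the orthonormal system formed from products of the orthonormalised $\hat e$'s and $e$'s. This shows that
\[
\nu(B)^2:=\min\{\|h\|^2:h\in V_{\ker},\ Dh=B\}=r_0^2\sum_\zeta|H_\zeta^{-1/2}M_\zeta B_\zeta G_\zeta^{-1/2}|^2.
\]
Up to a constant factor, we can thus realise any norm $(\sum_\zeta|U_\zeta B_\zeta U'_\zeta|^2)^{1/2}$ with $U_\zeta,U_\zeta'$ invertible.

By Theorem \ref{thm:main}(a), distinct minimisers of $\nu$ on $\{\phi\le-1\}$ give distinct optimal perturbations. By Lemma \ref{lem:sums}(i), applied in each factor of $\fg$, this set is a product over the factors, so the minimisation splits. We may therefore work in one algebra of real or complex $n\times n$ matrices, in which $N$ has at least two Jordan blocks, of sizes $n_1\ge n_2\ge\cdots$.

If $n_1=1$, the proof of Theorem \ref{thm:closed} gives several minimisers for the norm $|S^{-1}B|$, with $S$ positive, diagonal and not scalar. From now on let $n_1\ge2$.

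\paragraph{Step 2: a symmetry.}
Let $a_i$ and $b_i$ be the first and last basis vectors of the $i$th Jordan block, so that $Na_i=0$ and $N^{n_i-1}b_i=a_i$. Let $\Omega$ be the permutation matrix that reverses each block, and put $Z^\sharp=\Omega Z^*\Omega$. This involution reverses products, fixes $N$, and preserves $|\cdot|$ and $\alpha$. Hence it preserves the closed cone $\mathcal C=\{\phi\le0\}$. Put $\Phi_{ij}(Z)=b_i^*Za_j$. If $Z=Z^\sharp$, then $\Phi$ is Hermitian.

\emph{Claim. If $Z=Z^\sharp\in\mathcal C$ and $\tr(NZ)=0$, then $\Phi_{12}(Z)=0$.}

By Lemma \ref{lem:sums}, $\tr(N^jZ)=0$ for all $j\ge1$. Also, the eigenvalues of $N+tZ_t$ satisfy $\Re\mu_i=O(t)$ and $\Im\mu_i=o(\sqrt t)$. With $d=n_1+n_2\ge3$, it follows that $\Re\sum\mu_i^d=o(t^2)$. On the other hand $N^{d-1}=0$, so
\[
\tr(N+tZ_t)^d=\tfrac d2\,t^2q+o(t^2),\qquad q=\sum_{i+j=d-2}\tr(N^iZN^jZ).
\]
Thus $\Re q=0$.

If $n_1=n_2$, only $i=j=n_1-1$ contributes. Then $q=\sum|\Phi_{kl}|^2$, summed over blocks $k,l$ of size $n_1$, and the claim follows.

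If $n_1>n_2$, only pairs of blocks with $n_k+n_l\ge d$ contribute. So
\[
q=q_1+2\sum_{l:\,n_l=n_2}|\Phi_{1l}|^2,
\]
where $q_1$ is the same expression as $q$ for the first diagonal blocks $N_1,Z_{11}$. We show that $q_1=0$.

Let $p_j=\tr(N_1+tZ_{11})^j$, and write the characteristic polynomial of $N_1+tZ_{11}$ as $z^{n_1}+\sum c_jz^{n_1-j}$. All $p_j$ and $c_j$ with $j\ge1$ are $O(t)$. For $j>n_2$ we have $\tr(N_1^{j-1}Z_{11})=\tr(N^{j-1}Z)=0$. So for such $j$ we get $p_j=O(t^2)$, and then $c_j=O(t^2)$ by Newton's identities. In the identity $p_d=-\sum_{j=1}^{n_1}c_jp_{d-j}$, every term has $j>n_2$ or $d-j>n_2$. Hence $p_d=O(t^3)$ and $q_1=0$. This proves the claim.

By compactness of the unit sphere and homogeneity, for each $\kappa>0$ there is $C_\kappa$ such that
\begin{equation}\label{eq:kappa}
|\Phi_{12}(Z)|\le\kappa|Z|+C_\kappa|\tr(NZ)|\qquad(Z=Z^\sharp\in\mathcal C).
\end{equation}

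\paragraph{Step 3: a symmetric norm with no symmetric minimiser.}
Let $R=a_1b_2^*+a_2b_1^*$. It commutes with $N$ and satisfies $R^\sharp=R$ and $R^3=0$. For $0<\epsilon\le1$ put $W=I+N+\epsilon R$, and let $U=W^{1/2}$ be given by the finite binomial series. Then $U^\sharp=U$. Moreover $c|Z|^2\le|UZU|^2\le C|Z|^2$, with $c,C>0$ independent of $\epsilon$. We use the norm $\nu(B)=|UBU|$.

If $X$ commutes with $N$, then $NX$ is nilpotent, so $\tr(NX)=0$. Also $\tr(RX)=b_2^*Xa_1+b_1^*Xa_2=0$, because $Xa_1\in\operatorname{ran}N$, $Xa_2\in\ker N$ and $n_1\ge2$. Hence $W^{-1}-I=-(N+\epsilon R)W^{-1}$ annihilates the centraliser of $N$ under the trace form. It is therefore a commutator with $N$.

Write $B=Z-W^{-1}$. By \eqref{eq:phi}, $\phi(B)\le-1$ exactly when $Z\in\mathcal C$. Furthermore $\nu(B)^2=|UZU-I|^2=n-\Delta(Z)$, where
\[
\Delta(Z)=2\Re\big(\tr Z+\tr(NZ)+\epsilon\Phi_{12}+\epsilon\Phi_{21}\big)-|UZU|^2.
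\]
So we must maximise the $\sharp$-invariant function $\Delta$ on $\mathcal C$. A maximiser exists because $\mathcal C$ is closed and $\Delta\to-\infty$ at infinity.

For $Z=(\epsilon/C)\,b_1a_2^*$, the matrix $N+tZ$ is nilpotent. Thus $Z\in\mathcal C$, and $\Delta(Z)\ge\epsilon^2/C$.

Now let $Z=Z^\sharp\in\mathcal C$. We have $\Re\tr Z\le0$ by \eqref{eq:phi} and $\tr(NZ)\le0$ by \eqref{eq:b}. If $2\epsilon C_\kappa\le1$, then \eqref{eq:kappa} gives
\[
\Delta(Z)\le4\epsilon\kappa|Z|-c|Z|^2\le4\epsilon^2\kappa^2/c.
\]
Choose $\kappa$ with $4\kappa^2/c<1/C$, and then choose $\epsilon$ small. No maximiser is then fixed by $\sharp$, so any maximiser $Z$ and its image $Z^\sharp$ are two distinct maximisers. \qed

\end{document}
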